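\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\supp{\mathrm{supp}\,}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}

\begin{document}

\title[Selection in the incompressible limit]{Strong convergence and selection in the incompressible limit of a porous media equation with non-monotone reaction term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible limit of the porous media equation with a reaction term $f(p)$ which is not monotone in the pressure. The expected limit is a Hele-Shaw problem without uniqueness, and it was not known in general whether the pressure converges, or whether its accumulation points solve that problem. We prove, in every dimension and with no condition on the shape of $f$, that the limit is well posed for generic compactly supported data. In any strictly increasing family of data, all but countably many have the following property: however the datum is approximated, the density, the pressure and the pressure gradient converge strongly, without extraction, to one and the same solution. We also identify this solution. An initial layer drives the pressure to an equilibrium, and the limit is the smallest weak solution lying above that equilibrium. Exceptional data do exist. When $f(0)\ge0$ and the initial pressure is a fixed function on a smooth domain, we prove convergence for every such function, apart from one critical case.
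\end{abstract}

\maketitle

\section{Introduction}

\subsection{The incompressible limit with a non-monotone reaction term}
This paper is about the limit $m\to\infty$ in the equation
\begin{equation}\label{eq:pme}
\begin{cases}
\pa_t\rho_m-\mathrm{div}(\rho_m\na p_m)=\rho_m f(p_m),\quad p_m=\frac m{m-1}\rho_m^{m-1}&\mbox{in }\R^n\times\R_+,\\
\rho_m(\cdot,0)=\rho_{in,m}&\mbox{in }\R^n,
\end{cases}
\end{equation}
which describes a tissue or a population whose motion and growth are governed by its pressure. The dimension $n\ge1$ is arbitrary. Our only assumptions on $f$ are that it is Lipschitz and that, for some $p_M>0$,
\begin{equation}\label{eq:f}
f\le0\ \mbox{ on }[p_M,\infty),\qquad\mbox{and $f'(0)$ exists if $f(0)=0$.}
\end{equation}
The model example, truncated for large $p$, is
\begin{equation}\label{eq:ex}
f(p)=(1-p)(p-\alpha),\qquad 0\le\alpha<1/2 .
\end{equation}
It is monostable for $\alpha=0$ and bistable for $\alpha>0$, and it accounts for an Allee effect or for the action of a drug on the periphery of a tumor \cite{KM}.

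The formal limit of \eqref{eq:pme} is the Hele-Shaw problem
\begin{equation}\label{eq:HS}
\pa_t\rho=\Delta p+\rho f(p),\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\qquad\rho(\cdot,0)=\rho_{in}.
\end{equation}
A \emph{weak solution} is a distributional solution such that, for each $T$, the functions $\rho,p$ are bounded with bounded support in $\R^n\times[0,T]$ and $p\in L^2(0,T;H^1(\R^n))$. In the saturated region the pressure solves $-\Delta p=f(p)$. This equation may have many solutions, and nothing in \eqref{eq:HS} prevents $p$ from switching between them at any time. Our aim is to decide whether $p_m$ converges, and to which solution.

\subsection{Known results}
For decreasing $f$, Perthame, Quir\'os and V\'azquez \cite{PQV} proved strong convergence to the unique weak solution of \eqref{eq:HS}. The limit was described further in \cite{KP,MPQ,GKM}; see \cite{CKM} for recent results on its free boundary when the source is prescribed. Tong and Zhang \cite{ToZ} work under a condition which for \eqref{eq:pme} reads $\inf(f(p)-pf'(p))>0$. It allows some non-monotone $f$, but it forces $f(0)>0$ and makes $f(p)/p$ decreasing, so that the pressure equation still has only one positive solution.

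The closest work is that of Kim and Mellet \cite{KM}, who removed all monotonicity assumptions. They showed that weak accumulation points $(\rho_\infty,p_\infty)$ solve \eqref{eq:HS} with $f(p_\infty)$ replaced by a weak limit $\bar f$ of $f(p_m)$, and that for a.e. $t$
\begin{equation}\label{eq:KM}
\int\na p_\infty\cdot\na\xi-\bar f\xi\,dx=0\qquad\mbox{for all $\xi\in H^1(\R^n)$ with }\xi(1-\rho_\infty(t))=0 .
\end{equation}
They obtained $\bar f=f(p_\infty)$ when $f$ is affine, and when the initial pressure is a stationary subsolution, so that $p_m$ increases in time. In dimension one they found an extinction threshold for concave $f$, and they showed that $\rho_{in}$ does not determine the limit. Two questions are left open in \cite{KM}:
\begin{enumerate}
\item Does $p_m$ converge strongly, so that $\bar f=f(p_\infty)$, or can it oscillate in time?
\item Is the limit determined once both the initial density and the initial pressure are given?
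\end{enumerate}
We prove that for generic data the convergence is strong and the limit is determined.

\subsection{Main results: General initial data}
We call \emph{subsolution} a compactly supported function $0\le\phi\in H^1\cap L^\infty(\R^n)$ such that
\begin{equation}\label{eq:sub}
\Delta\phi+f(\phi)\chi_{\{\phi>0\}}\ge0\qquad\mbox{in }\mathcal D'(\R^n).
\end{equation}
The limit is selected in two stages. The first takes place on the time scale $1/m$.

\begin{proposition}[The initial layer]\label{prop:layer}
Let $p_{in}\ge0$ be a bounded Borel function with compact support, and let $p_m$ have initial pressure $p_{in}$ for all $m$. Then $p_m(x,\frac\tau{m-1})$ decreases, as $m\to\infty$, to a function $q(x,\tau)$. In any open set where $p_{in}$ is bounded away from zero, $q$ is a positive classical solution of
\begin{equation}\label{eq:layer}
\pa_\tau q=q\,(\Delta q+f(q)),\qquad\tau>0 .
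\end{equation}
The set $\omega(p_{in})$ of accumulation points of $q(\cdot,\tau)$ in $L^2(\R^n)$ as $\tau\to\infty$ is nonempty, compact and connected. Its elements are subsolutions which vanish a.e. in $\{p_{in}=0\}$.
\end{proposition}

The second stage involves only the limit problem.

\begin{proposition}[The smallest solution above a subsolution]\label{prop:min}
Let $0\le\rho_{in}\le1$ have compact support and let $\phi$ be a subsolution with $\phi(1-\rho_{in})=0$. Then \eqref{eq:HS} has a weak solution whose pressure $P=P[\rho_{in},\phi]$ has the following properties:
\begin{itemize}
\item[(i)] $P$ is non-decreasing in time and $P\ge\phi$;
\item[(ii)] $P\le p$ for every weak solution $(\rho,p)$ such that $\rho(\cdot,0)\ge\rho_{in}$ and $p\ge\phi$.
\end{itemize}
Its density equals $1$ a.e. in $\{P>0\}$ and $e^{f(0)t}\rho_{in}$ a.e. in $\{P=0\}$.
\end{proposition}

Informally, $P$ follows a branch of solutions of the pressure equation while the saturated set grows, and jumps only when it is forced to.

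Since $p_{in}(1-\rho_{in})=0$, a pair of initial conditions is encoded by the single function $d=\rho_{in}+p_{in}$.

\begin{definition}\label{def:data}
A \emph{datum} is a bounded Borel function $d\ge0$ with compact support. Its density and pressure are $\rho_{in}=\min(d,1)$ and $p_{in}=(d-1)_+$. We write $d\prec d'$ if there is $r>0$ such that
\begin{equation}\label{eq:order}
e^rd(x)\le d'(y)\qquad\mbox{whenever }|x-y|\le r .
\end{equation}
Initial conditions for \eqref{eq:pme} \emph{approximate} $d$ if $d_m:=\rho_{in,m}+p_{in,m}$ satisfies $d^-\le d_m\le d^+$ for large $m$, whenever $d^-\prec d\prec d^+$.
\end{definition}

One may always take $d_m=d$. If $p_{in}$ is continuous and $\rho_{in}=\chi_{\{p_{in}>0\}}$, it is enough that $p_{in,m}\to p_{in}$ uniformly, with supports eventually contained in any neighborhood of $\supp p_{in}$.

The following comparison between \eqref{eq:pme} and its limit is the core of the paper.

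\begin{theorem}[Asymptotic comparison]\label{thm:comp}
Let $d\prec d'$, $\phi\in\omega(p_{in})$ and $\phi'\in\omega(p'_{in})$. Then $\phi\le\phi'$, and for all $0<t_1<T$ the following holds.
\begin{itemize}
\item[(i)] If $d_m\ge d'$ for large $m$, then $(P[\rho_{in},\phi]-p_m)_+\to0$ in $L^1(\R^n\times(0,T))$.
\item[(ii)] If $d_m\le d$ for large $m$, then $(p_m-P[\rho'_{in},\phi'])_+\to0$ in $L^\infty(\R^n\times(t_1,T))$.
\end{itemize}
\end{theorem}

It leads to our main result.

\begin{theorem}[Generic well-posedness of the limit]\label{thm:main}
Let $(d_\lambda)$ be a family of data, indexed by an interval, such that $d_\lambda\prec d_\mu$ for $\lambda<\mu$. For all but countably many $\lambda$, the datum $d=d_\lambda$ has the following properties.
\begin{itemize}
\item[(i)] The initial layer converges: $\omega(p_{in})$ consists of one function $\phi$.
\item[(ii)] Let $(\rho_\infty,p_\infty)$ be the weak solution of \eqref{eq:HS} with $p_\infty=P[\rho_{in},\phi]$. For every approximation of $d$ and every $T>0$,
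\begin{equation}\label{eq:conv}
\rho_m\to\rho_\infty\ \mbox{ in }C([0,T];L^1(\R^n)),\qquad p_m\to p_\infty\ \mbox{ in }L^2(0,T;H^1(\R^n)).
\end{equation}
\item[(iii)] $p_\infty(\cdot,t)\to\phi$ in $L^1(\R^n)$ as $t\to0^+$.
\end{itemize}
\end{theorem}

No regularity is required of the data, and unsaturated regions $\{0<\rho_{in}<1\}$ are allowed. The theorem applies arbitrarily close to any datum $d$, since one may take $d_\lambda(x)=e^\lambda\sup_{B_\lambda(x)}d$ with $\lambda>0$.

\begin{remark}\label{rem:sharp}
The exceptional set cannot be removed. Take \eqref{eq:ex} with $\alpha>0$ and $d_\lambda=(1+\lambda)\chi_{B_\lambda}$. A nonzero subsolution satisfies $\int|\na\phi|^2\le\int\phi f(\phi)$, so $\|\phi\|_\infty>\alpha$, and $\Delta\phi\ge-\sup f$ then gives $\int\phi\ge c_0>0$. The layer therefore tends to $0$ if $\lambda<\alpha$. It does not for large $\lambda$, since $p_{in}$ then lies above a positive solution of the Dirichlet problem in a large ball. Let $\lambda^*$ separate the two behaviors. If $\lambda_m\to\lambda^*$ slowly enough, the approximation $d_{\lambda_m}$ of $d_{\lambda^*}$ gives $p_m\to0$ when $\lambda_m<\lambda^*$, and $\liminf\int_0^T\!\int p_m\ge c_0T$ when $\lambda_m>\lambda^*$.
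\end{remark}

\subsection{Initial pressure independent of $m$}
If the initial pressure is fixed, the term $|\na p_m|^2$ in the pressure equation keeps $p_m$ above the initial layer. This can force convergence even when the layer ends at an unstable equilibrium. We write $\lambda_1(\Omega)$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

\begin{theorem}\label{thm:all}
Let $\Omega$ be a bounded connected open set of class $C^2$. Let $p_{in,m}=p_{in}$ for all $m$, where $p_{in}$ is bounded, vanishes outside $\Omega$, and is bounded away from zero on compact subsets of $\Omega$. Assume one of the following:
\begin{itemize}
\item[(a)] $f(0)>0$;
\item[(b)] $f(0)=0$ and $f'(0)\ne\lambda_1(\Omega)$;
\item[(c)] $f(0)<0$ and $\omega(p_{in})=\{\phi\}$, where $\phi=0$ or $\phi\ge c\,\mathrm{dist}(\cdot,\Omega^c)$ for some $c>0$.
\end{itemize}
Then $p_\infty=P[\chi_\Omega,\phi]$ does not depend on $\phi\in\omega(p_{in})$, and \eqref{eq:conv} holds.
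\end{theorem}

In cases (a) and (b) there is thus no exceptional initial pressure. We leave open whether this remains true when $f(0)=0$ and $f'(0)=\lambda_1(\Omega)$, or when $f(0)<0$ and (c) fails. For arbitrary approximations of an exceptional datum we prove only the bounds of Theorem \ref{thm:comp}.

\medskip

The proofs use no estimate on $\pa_tp_m$ that is uniform in $m$. The lower bound comes from a monotone iteration, as in the method of sub- and supersolutions \cite{Am}, applied to the Baiocchi transform of the pressure \cite{EJ,MPQ}. The upper bound is harder, because an error in the pressure may grow like $e^{Cmt}$. We prove it by alternating two facts. If two pressures are ordered together with their small translates, then the saturated sets are strictly nested. If the saturated sets are strictly nested, then there is a strict barrier which keeps the pressures ordered a little longer. The first fact rests on Hopf's lemma and the $C^1$ regularity of the Baiocchi transform, and needs no information on the free boundary.

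Sup-convolutions over balls are a standard tool for Hele-Shaw flows \cite{Ki,KP}. The passage from comparison to a generic statement follows the pattern of non-fattening for mean curvature flow \cite{ESS} and of generic convergence in monotone dynamical systems \cite{Hi}. Generic uniqueness for a different Hele-Shaw problem is proved in \cite{TuZ}. Equations like \eqref{eq:layer} can have discontinuous solutions \cite{BDU}, which is why we define $\omega(p_{in})$ in $L^2$.

\medskip

{\bf Outline of the paper:} Section 2 collects estimates for \eqref{eq:pme}. Section 3 treats the initial layer. In Section 4 we construct $P[\rho_{in},\phi]$ and prove the lower bound in Theorem \ref{thm:comp}. The upper bound is proved in Section 5, and Theorems \ref{thm:main} and \ref{thm:all} in Section 6.

\section{Preliminaries: Estimates for the porous media equation}

We use the following classical facts (see \cite{Va,DB} and \cite[Section 2]{KM}). Bounded weak sub- and supersolutions of \eqref{eq:pme} obey the comparison principle, in $\R^n$ and in smooth bounded domains. Solutions are limits of positive classical solutions. They are continuous for $t>0$ and classical where they are positive.

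Let $m\ge3$ and $\gamma=m-1$. We always assume that $p_{in,m}\le M$, with $M\ge p_M$, and that the initial supports lie in a fixed ball. The pressure solves
\begin{equation}\label{eq:p}
\pa_tp_m=\gamma p_m(\Delta p_m+f(p_m))+|\na p_m|^2 .
\end{equation}
Both $M$ and $(Ce^{4\kappa t}-\kappa|x|^2)_+$, with $2n\kappa>\sup f_+$, are supersolutions. Hence $p_m\le M$, and for $t\le T$ all supports lie in a fixed compact subset of a large ball $\cB$.

We write $o(1)$ for quantities which tend to zero uniformly as $m\to\infty$. With $u_m=\rho_m^m$ we have
\begin{equation}\label{eq:graph}
\rho_m\le1+o(1),\qquad p_m(1-\rho_m)=o(1),\qquad u_m=p_m+o(1).
\end{equation}
In particular $\rho_{in,m}=\min(d_m,1)+o(1)$ and $p_{in,m}=(d_m-1)_++o(1)$. Set
$$a=-f(0),\qquad K=1+\mathrm{Lip}f,\qquad A=K-\Delta,\qquad H(p)=f(p)+a+Kp .$$
Then $H$ is increasing, $0\le H(p)\le2Kp$, and $\Delta p+f(p)=0$ is equivalent to $Ap=H(p)-a$. Equation \eqref{eq:pme} becomes
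\begin{equation}\label{eq:u}
\pa_t\rho_m+Au_m=H(p_m)-a\rho_m+o(1).
\end{equation}
Multiplying \eqref{eq:pme} by $u_m$ gives
\begin{equation}\label{eq:H1}
\int_0^t\!\!\int|\na u_m|^2\le C(t+1/m),\qquad t\le T .
\end{equation}
So along a subsequence $\rho_m\to\rho_\infty$ in $C([0,T];H^{-1}(\cB))$, $u_m\rightharpoonup p_\infty$ in $L^2(0,T;H^1_0(\cB))$, and $H(p_m)\rightharpoonup g$ weakly-$*$. These convergences allow us to pass to the limit in $u_m(1-\rho_m)$. Thus $(\rho_\infty,p_\infty)$ solves the problem with prescribed source
\begin{equation}\label{eq:L}
\pa_t\rho+Ap=g-a\rho,\qquad\rho\le1,\quad p\ge0,\quad p(1-\rho)=0\qquad\mbox{in }\cB\times(0,T).
\end{equation}
In \eqref{eq:L} it is always understood that $\rho,g$ are bounded and $p\in L^2(0,T;H^1_0(\cB))$.

\subsection{The fast time scale}
Let $q_m(x,\tau)=p_m(x,\tau/\gamma)$ and $U_m(x,\tau)=u_m(x,\tau/\gamma)$. Where they are positive,
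\begin{equation}\label{eq:U}
\pa_\tau U_m=q_m\big(\Delta U_m+U_m^{1/m}f(q_m)\big).
\end{equation}

\begin{lemma}\label{lem:energy}
There is $C$ independent of $m$ such that
$$\sup_{1\le\tau\le\gamma T}\|U_m(\tau)\|_{H^1}^2+\int_1^{\gamma T}\|\pa_\tau U_m\|_{L^2}^2\,d\tau\le C .$$
\end{lemma}

\begin{proof}
By \eqref{eq:H1}, $\|U_m(\tau)\|_{H^1}\le C$ at some $\tau\in(0,1)$. Write $U_m^{1/m}f(q_m)=\Phi_m'(U_m)$ with $\Phi_m(0)=0$, so that $|\Phi_m(U_m)|\le CU_m$. The usual energy inequality, obtained by multiplying \eqref{eq:pme} by $\pa_tu_m$, reads
$$\frac d{d\tau}\int\tfrac12|\na U_m|^2-\Phi_m(U_m)\,dx\le-\frac1M\int|\pa_\tau U_m|^2dx .\qedhere$$
\end{proof}

The next lemma turns bounds in measure into pointwise bounds.

\begin{lemma}\label{lem:growth}
Let $m\to\infty$ along a sequence, let $\tau_m>0$, $L,c>0$, and let $V$ be open. Assume that for each ball $B\subset V$ and all large $m$,
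$$|B\cap\{U_m(\cdot,\tau)\le L\}|\ge c|B|\qquad\mbox{for }(\tau_m-1)_+\le\tau\le\tau_m .$$
Assume also that $U_m(\cdot,0)\le L/2$ in $V$ whenever $\tau_m\le1$. Then $(U_m(\cdot,\tau_m)-L)_+\to0$ locally uniformly in $V$.
\end{lemma}

\begin{proof}
Let $z=(U_m-L)_+$, extended by zero for $\tau<0$. For large $m$ it is a continuous viscosity subsolution of $\pa_\tau z=b\Delta z+C$ in $V\times(\tau_m-1,\tau_m]$, where $b=\max(q_m,L/2)$. This equation is uniformly parabolic, independently of $m$. Fix a small $s>0$. The Krylov--Safonov weak Harnack inequality \cite{IS}, applied to $\sup z-z$ in a cylinder of size $s$, gives
$$z(x,\tau)\le\theta\sup_{B_s(x)\times(\tau-s^2,\tau]}z+Cs^2,$$
with $\theta<1$ independent of $s$ and $m$. Finitely many balls $B$ suffice to obtain this for all such cylinders over a compact subset of $V$, so it holds for all of them when $m$ is large. After $N$ iterations, with $Ns$ small, we get $z(\cdot,\tau_m)\le C\theta^N+Cs^2$ on a given compact set. We let $m\to\infty$, then $s\to0$, then $N\to\infty$.
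\end{proof}

\begin{corollary}\label{cor:van}
Assume that $\rho_m\to\rho_\infty$ in $C([0,T];H^{-1})$, that $(x_m,t_m)\to(x,t)$, and that $\rho_\infty(\cdot,t)\le1-c$ near $x$ for some $c>0$. If $t=0$, assume also that $p_{in,m}\to0$ uniformly near $x$. Then $p_m(x_m,t_m)\to0$.
\end{corollary}

\begin{proof}
For any $L>0$ we have $\rho_m\ge L^{1/m}\to1$ in $\{u_m>L\}$. So Lemma \ref{lem:growth} applies near $x$, with $\tau_m=\gamma t_m$ and the constant $c/2$.
\end{proof}

\subsection{Subsolutions}

\begin{lemma}\label{lem:sub}
\begin{itemize}
\item[(i)] If $\phi$ is a subsolution and $p_m(t_0)\ge\phi$, then $p_m(t)\ge\phi$ for all $t\ge t_0$.
\item[(ii)] Let $m\to\infty$ along a sequence and $1\le\tau_m\le\gamma T-1$. If $U_m(\tau_m+\tau)\to\pi$ in $L^2$, uniformly for $\tau\in[0,1]$, then $\pi=\pi(x)$ is a subsolution.
\item[(iii)] Let $\phi$ be a subsolution. Let $\pi\ge\phi$ be a positive classical solution of $\Delta\pi+f(\pi)=0$ in an open set $V\supset\supp\phi$. For each compact $V'\subset V$ there is $c>0$ such that $\phi(\cdot+h)\le\pi-c$ a.e. in $V'$ for all small $|h|$.
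\end{itemize}
\end{lemma}

\begin{proof}
(i) Test \eqref{eq:sub} with $\theta(\phi)\xi$, where $\xi\ge0$ and $\theta$ is Lipschitz and non-decreasing with $\theta(0)=0$. This gives $\mathrm{div}(\theta(\phi)\na\phi)+\theta(\phi)f(\phi)\ge0$. Letting $\theta(s)\to(\frac\gamma ms)^{1/\gamma}$, we see that $\phi$ is the pressure of a stationary weak subsolution of \eqref{eq:pme}.

(ii) By Lemma \ref{lem:energy}, $\pi\in H^1$. Let $\theta$ be smooth, non-decreasing and zero near $0$, and let $\Theta(s)=\int_0^s\theta$. Multiplying \eqref{eq:U} by $\theta(U_m)/q_m$ gives
$$\pa_\tau b_m(U_m)\le\Delta\Theta(U_m)+\theta(U_m)U_m^{1/m}f(q_m),$$
where the functions $b_m$ are uniformly Lipschitz. Integrating over $[\tau_m,\tau_m+1]$ and passing to the limit, we find $\Delta\Theta(\pi)+\theta(\pi)f(\pi)\ge0$. Now let $\theta\uparrow\chi_{(0,\infty)}$.

(iii) The function $z=\pi-\phi\ge0$ satisfies $\Delta z\le f(\phi)\chi_{\{\phi>0\}}-f(\pi)\le Cz$ locally in $V$, because $z=\pi$ is locally bounded below where $\phi=0$. No component of $V$ is contained in $\supp\phi$, so $z$ vanishes identically on none of them. By the weak Harnack inequality, $z$ is bounded away from zero on compact sets. The continuity of $\pi$ gives the result.
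\end{proof}

We write $\psi_V$ for the first eigenfunction of a bounded connected open set $V$, with $\sup\psi_V=1$, extended by zero. Since $\Delta\psi_V\ge-\lambda_1(V)\psi_V$ in $\R^n$,
\begin{equation}\label{eq:eig}
\mbox{$\eps\psi_V$ is a subsolution for small $\eps$ if $f(0)>0$, or if $f(0)=0$ and $f'(0)>\lambda_1(V)$.}
\end{equation}

\section{The initial layer}

In this section the initial pressures do not depend on $m$, and $T=1$.

\subsection{Proof of Proposition \ref{prop:layer}}
By \eqref{eq:p},
$$\pa_\tau q_m=q_m(\Delta q_m+f(q_m))+\gamma^{-1}|\na q_m|^2 .$$
The last coefficient decreases with $m$. Comparing positive classical approximations with common initial data, we find that $q_m$ is non-increasing in $m$. Let $q$ be its limit.

If $p_{in}\ge c$ in a ball $B$, comparison gives
\begin{equation}\label{eq:pos}
q_m(\cdot,\tau)\ge ce^{-C\tau}\psi_B,
\end{equation}
with $C$ independent of $m$. In any cylinder where $q$ is bounded away from zero, \eqref{eq:U} is uniformly parabolic. There the Krylov--Safonov and Schauder estimates show that $q$ is a classical solution of \eqref{eq:layer}.

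By Lemma \ref{lem:energy}, $U_m\to q$ in $C([1,\tau];L^2)$ for each $\tau$, the family $(q(\tau))_{\tau\ge1}$ is bounded in $H^1_0(\cB)$, and $\pa_\tau q\in L^2(\R^n\times(1,\infty))$. Hence $\omega(p_{in})$ is nonempty, compact and connected. Moreover, for each $\phi\in\omega(p_{in})$ there are $\tau_k\to\infty$ and $m_k\ge\tau_k+2$ such that
\begin{equation}\label{eq:seq}
q(\tau_k+\cdot)\to\phi\quad\mbox{and}\quad U_{m_k}(\tau_k+\cdot)\to\phi\qquad\mbox{in }C([-1,1];L^2).
\end{equation}
So $\phi$ is a subsolution by Lemma \ref{lem:sub}(ii). Finally, for fixed $\tau$, the density $\rho_m(\tau/\gamma)$ converges weakly to $\chi_{\{p_{in}>0\}}$, and it converges to $1$ wherever $q(\tau)>0$. Thus $q(\tau)$, and with it $\phi$, vanishes a.e. in $\{p_{in}=0\}$. \qed

\subsection{The pressure at the end of the layer}
We need two pointwise bounds, each valid at a time $\tau$ which does not depend on $m$.

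\begin{lemma}\label{lem:above}
Let $\phi\in\omega(p_{in})$, let $Z\ge\phi$ be continuous on $\R^n$, and let $\delta>0$. There is $\tau>0$ such that $q_m(\tau)\le Z+\delta$ for all large $m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:growth} to the sequence in \eqref{eq:seq}, with $L=Z(x_0)+\delta/2$, in a ball around $x_0$ where $|Z-Z(x_0)|\le\delta/4$. Covering $\overline\cB$, we get $q_{m_k}(\tau_k)\le Z+\delta$ for some $k$. By monotonicity in $m$, the same bound holds at time $\tau_k$ for all $m\ge m_k$.
\end{proof}

\begin{lemma}\label{lem:below}
Assume that $p_{in}(\cdot+h)\le p'_{in}$ for $|h|\le r$, and let $\phi\in\omega(p_{in})$. There are $\tau_0,r_0>0$ such that the solutions with initial pressure $p_{in}'$ satisfy
$$q'_m(\tau)\ge\phi(\cdot+h)\qquad\mbox{for all $m$, all }\tau\ge\tau_0\mbox{ and all }|h|\le r_0 .$$
In particular $\phi'\ge\phi(\cdot+h)$ for all $\phi'\in\omega(p'_{in})$ and $|h|\le r_0$.
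\end{lemma}

\begin{proof}
We may assume $\phi\ne0$. By comparison and translation invariance, $q'(x,\tau)$ is at least the average of $q(\cdot,\tau)$ over $B_r(x)$. By \eqref{eq:seq}, $q'\ge c>0$ in $V\times[\tau_k-1,\tau_k+1]$ for large $k$, where $V=\supp\phi+B_{r/2}$. So $q'$ solves \eqref{eq:layer} there, with uniform interior estimates. Along a subsequence $q'(\tau_k+\cdot)$ converges locally uniformly to a solution $\pi\ge\max(\phi,c)$, which is stationary because $\pa_\tau q'\in L^2$. By Lemma \ref{lem:sub}(iii), there are $k$ and $r_0$ with $q'(\tau_k)\ge\phi(\cdot+h)$ for $|h|\le r_0$. Since $q'_m\ge q'$, Lemma \ref{lem:sub}(i) concludes the proof.
\end{proof}

\section{The limit problem and the lower bound}

\subsection{The problem with prescribed source}
Let $D$ be a smooth bounded open set and $F\in L^\infty(D)$. We denote by $w=\cO_D(F)\in H^1_0(D)$ the solution of the obstacle problem
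$$w\ge0,\qquad Aw\ge F,\qquad w(Aw-F)=0\qquad\mbox{in }D,$$
extended by zero. We use the following standard properties \cite{Fr}.
\begin{itemize}
\item[(O1)] $w\in W^{2,s}(D)$ for all $s<\infty$, and $Aw=F\chi_{\{w>0\}}$.
\item[(O2)] $w$ is the smallest $z\ge0$ with $Az\ge F$, and the largest $0\le z\in H^1_0(D)$ with $Az\le F\chi_{\{z>0\}}$. Hence $\cO_D$ is order preserving, convex, and $K^{-1}$-Lipschitz in $L^\infty$.
\item[(O3)] If $F\le-c$ in $B_s(x)\cap D$ and $w<cs^2/(2n)$ in $\overline B_s(x)$, then $w(x)=0$.
\end{itemize}

Comparison of densities for \eqref{eq:L} is well known (see \cite{PQV,GKM}). We include a proof in our setting. From now on we use the time variable
$$\sigma(t)=\int_0^te^{as}ds,\qquad\mbox{so that}\quad e^{at}=1+a\sigma .$$

\begin{lemma}\label{lem:L}
If $(\rho_i,p_i)$ solve \eqref{eq:L} with sources $g_1\le g_2$, and $\rho_1(0)\le\rho_2(0)$, then $\rho_1(t)\le\rho_2(t)$ for all $t$.
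\end{lemma}

\begin{proof}
The function $v=e^{at}(1-\rho)\ge0$ satisfies $\pa_\sigma v-Ap=a-g$. Give $H^{-1}(\cB)$ the scalar product $\langle\xi,A^{-1}\xi'\rangle$. Since $p\ge0$ and $pv=0$, the vector $-Ap$ is normal at $v$ to the closed convex cone of nonnegative elements. So $v$ is a strong solution of an evolution equation governed by a maximal monotone operator. It is therefore the limit of the implicit Euler scheme \cite[Chapter 4]{Ba}, whose steps consist in adding the integral of $a-g$ and projecting onto the cone. The projection of a bounded function $\xi$ is $\xi+Aw=\xi\chi_{\{w=0\}}\ge0$, where $w=\cO_\cB(-\xi)$. When $\xi$ increases, so does the set $\{w=0\}$. Hence the projection preserves order, and so does the scheme.
\end{proof}

Fix $0\le\rho_{in}\le1$. For a bounded function $Q(x,t)\ge0$ which is non-decreasing in time, define
\begin{equation}\label{eq:wQ}
F_Q(t)=\rho_{in}-e^{at}+\int_0^tH(Q)\,d\sigma,\qquad w_Q(t)=\cO_\cB(F_Q(t)),\qquad\rho_Q=1-e^{-at}(Aw_Q-F_Q).
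\end{equation}
Since $F_Q$ is convex in $\sigma$, so is $w_Q$ by (O2). As $w_Q\ge0=w_Q(0)$, the right derivative
$$\cT Q:=\pa_\sigma^+w_Q$$
is nonnegative and non-decreasing in time. It is defined at every point and is upper semicontinuous. For $t_0<t_1$, the quotient
$$\zeta=\frac{w_Q(t_1)-w_Q(t_0)}{\sigma(t_1)-\sigma(t_0)}$$
vanishes outside $\{w_Q(t_1)>0\}$ and satisfies
\begin{equation}\label{eq:zeta}
\zeta\ge\cT Q(t_0),\qquad A\zeta\le H(Q(t_1))-a\quad\mbox{in }\{w_Q(t_1)>0\}.
\end{equation}
It follows that $\cT Q$ is bounded in $H^1_0(\cB)$. It also follows that $\cT Q\le M$ if $Q\le M$, because $H(M)-a\le KM$. The sets $\{\cT Q>0\}$ and $\{w_Q>0\}$ differ by at most one time for each $x$. Differentiating $e^{at}\rho_Q$, we see that $(\rho_Q,\cT Q)$ solves \eqref{eq:L} with source $H(Q)$ and initial density $\rho_{in}$.

\begin{lemma}\label{lem:iter}
\begin{itemize}
\item[(i)] If $(\rho,p)$ solves \eqref{eq:L} with $g\ge H(Q)$ and $\rho(0)\ge\rho_{in}$, then $p\ge\cT Q$ a.e. In particular $\cT$ preserves order.
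\item[(ii)] If $(\rho_{in}-\rho_{in,m})_+\to0$ in $L^1(\cB)$ and $(Q-p_m)_+\to0$ in $L^1(\cB\times(0,T))$, then $(\cT Q-p_m)_+\to0$ in $L^1(\cB\times(0,T))$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:zeta} and the monotonicity of $\cT Q$ in time, it suffices to prove both statements on $(t_1,T)$ with $\zeta$ in place of $\cT Q$, for all $t_0<t_1$.

(i) By Lemma \ref{lem:L}, $\rho=1$ in the open set $\{w_Q(t_1)>0\}\times(t_1,T)$. There $Ap=g-a\ge A\zeta$, and the maximum principle gives $p\ge\zeta$.

(ii) Every accumulation point of $\rho_m$ solves \eqref{eq:L} with $g\ge H(Q)$, so it equals $1$ on $\{\zeta>0\}$ for $t\ge t_1$. Since $\rho_m\le1+o(1)$,
\begin{equation}\label{eq:sat}
\int\zeta\,|1-\rho_m(t)|\,dx\to0\qquad\mbox{for all }t\in[t_1,T].
\end{equation}
Test \eqref{eq:u} and \eqref{eq:zeta} with $z=(\zeta-u_m)_+$ and subtract:
$$\|z\|_{H^1}^2\le\langle\pa_t\rho_m,z\rangle+C\int(Q-p_m)_++\zeta|1-\rho_m|\,dx+o(1).$$
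By the chain rule \cite{AL}, $\langle\pa_t\rho_m,z\rangle=-\frac d{dt}\int J_m\,dx$, where
$$0\le J_m:=\int_{\rho_m}^\infty(\zeta-s^m)_+ds\le\zeta\,(\zeta^{1/m}-\rho_m)_+ .$$
Integrating over $(t_1,T)$ and using \eqref{eq:sat}, we get $z\to0$ in $L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:min}}
Take $M\ge\|\phi\|_\infty$, and let $P^0=\phi$ and $P^{k+1}=\cT P^k$. In $\{\phi>0\}$ we have $F_\phi=\sigma(H(\phi)-a)$. So \eqref{eq:sub} and (O2) give $w_\phi\ge\sigma\phi$, and by convexity $P^1\ge\phi$. Hence $P^k$ increases to a limit $P\le M$, which is non-decreasing in time. Passing to the limit in $w_{P^k}=\int_0^tP^{k+1}d\sigma$ gives $P=\cT P$ a.e. By Lemma \ref{lem:iter}(ii) and induction, with all convergences in $L^1$,
\begin{equation}\label{eq:lower}
(\rho_{in}-\rho_{in,m})_+\to0\ \mbox{ and }\ (\phi-p_m)_+\to0\qquad\Longrightarrow\qquad(P-p_m)_+\to0 .
\end{equation}
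By Lemma \ref{lem:sub}(i), this applies to $\rho_{in,m}=\max\{(1-m^{-1/2})\rho_{in},(\frac\gamma m\phi)^{1/\gamma}\}$. Therefore $P$ vanishes near $\pa\cB$ if $\cB$ is large, and the construction does not depend on $\cB$ or $T$.

By (O1), $\rho_P=1$ in $\{w_P>0\}$ and $\rho_P=e^{-at}\rho_{in}$ elsewhere. When $p(1-\rho)=0$ we have $H(p)-Kp-a\rho=\rho f(p)$, so $(\rho_P,P)$ is a weak solution of \eqref{eq:HS}. Property (ii) follows from Lemma \ref{lem:iter}(i) by induction. \qed

\begin{remark}\label{rem:mono}
Let $(\rho,P)$ be any weak solution with $P$ non-decreasing in time, and let $W=\int_0^tP\,d\sigma$. Integrating the equation gives $AW-F_P=e^{at}(1-\rho)$, which is nonnegative and vanishes in $\{W>0\}$. Thus $W=w_P$, and $W(t)\in C^1(\R^n)$. We always use the representative $P=\pa_\sigma^+W$. In the open set $\{W(t)>0\}$ we have $AW=F_P$ at all later times. So in that set $P(t)\ge W(t)/\sigma(t)$ is a positive classical solution of $\Delta P+f(P)=0$.
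\end{remark}

\subsection{Proof of Theorem \ref{thm:comp}(i)}
The inequality $\phi\le\phi'$ is contained in Lemma \ref{lem:below}. By comparison we may assume $d_m=d'$. There is a datum $d''$ with $d\prec d''\prec d'$, for instance $d''(x)=e^{r/2}\sup_{B_{r/2}(x)}d$ with $r$ as in \eqref{eq:order}. By \eqref{eq:graph}, $\rho_{in,m}\ge\rho_{in}-o(1)$, and $p_{in,m}\ge p''_{in}$ for large $m$. Lemma \ref{lem:below} then gives $p_m\ge\phi$ for $t\ge\tau_0/\gamma$, and \eqref{eq:lower} applies. \qed

\section{The upper bound}

\subsection{Strict separation of supports}
In the next lemma the radius in the conclusion is the same as in the hypothesis. This will let us use it repeatedly without loss.

\begin{lemma}\label{lem:sep}
Let $0\le w\in C_c(\R^n)$ and $r>0$. Let $W\ge0$ be $C^1$ in a neighborhood of $\supp w+\overline B_r$. Assume that for all $|h|\le r$ the function $z_h=W(\cdot+h)-w$ satisfies
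$$z_h\ge0\quad\mbox{and}\quad Az_h\ge0\qquad\mbox{in }\{w>0\}.$$
Then $z_h>0$ on $\supp w$ for all $|h|\le r$.
\end{lemma}

\begin{proof}
By the strong maximum principle in each component of $\{w>0\}$, it is enough to show that $W(x_0+h)>0$ for $x_0\in\supp w$ and $|h|\le r$. If $|h|<r$, then $x_0+h$ is within distance $r$ of a point where $w>0$, and this is clear. Suppose that $|h|=r$ and $W(x_0+h)=0$. Set
$$\tilde w(x)=\max_{|k|\le r/2}w(x-k),\qquad z(x)=W(x+h/2)-\tilde w(x)=\min_{|k|\le r/2}z_{k+h/2}(x-k).$$
Where $\tilde w(x)>0$, the minimum is attained at some $k$ with $w(x-k)>0$. Hence $z\ge0$ and $Az\ge0$ in $\{\tilde w>0\}$, in the viscosity sense.

This set contains $B_{r/2}(x_0)$, and $x_1=x_0+h/2$ lies on the boundary of that ball. Since $W$ is $C^1$ and has a minimum at $x_0+h$, in the ball we have
$$0\le z(x)\le W(x+h/2)=o(|x-x_1|).$$
By Hopf's lemma and the strong maximum principle, $z\equiv0$ in the component $V$ of $\{\tilde w>0\}$ which contains the ball.

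As $V$ is bounded, there are $x\in\pa V$ and $s\in(0,1]$ with $x+sh\in V$. On one hand, $W(x+h/2)=\tilde w(x)=0$. On the other hand, $w(y)>0$ at some point $y=x+sh-k$ with $|k|\le r/2$, and $|x+h/2-y|\le|1/2-s|\,r+r/2\le r$. So $W(x+h/2)\ge w(y)>0$, a contradiction.
\end{proof}

\subsection{Comparison with a monotone solution of the limit problem}
The following statement is used for both Theorem \ref{thm:comp} and Theorem \ref{thm:all}.

\begin{proposition}\label{prop:upper}
Let $P$ be the pressure of a weak solution of \eqref{eq:HS} with initial density $\rho'_{in}$, and assume that $P$ is non-decreasing in time. Let $\phi$ be a subsolution supported in a compact set $S$, let $r>0$, and let $\Omega'=S+B_{2r}$. Assume the following.
\begin{itemize}
\item[(H1)] $\rho'_{in}=1$ in $\Omega'$, and for large $m$
$$\rho_{in,m}(x)\le\bar\rho(x):=e^{-r}\operatorname*{ess\,inf}_{B_{2r}(x)}\rho'_{in}\qquad\mbox{for }x\notin S .$$
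\item[(H2)] $\phi(\cdot+h)\le P(0)$ for $|h|\le r$. For every continuous $Z\ge\phi$ and every $\delta>0$ there is $\tau>0$ such that $p_m(\tau/\gamma)\le Z+\delta$ for large $m$.
\item[(H3)] If $f(0)=0$, then $\lambda_1(V)\ge f'(0)$ for each component $V$ of $\Omega'$ in which $P(0)\equiv0$.
\end{itemize}
Then for all $T,\eta>0$ there is $\tau>0$ such that $p_m\le P+\eta$ in $\R^n\times[\tau/\gamma,T]$ for large $m$.
\end{proposition}

\begin{proof}
Let $W$ be as in Remark \ref{rem:mono}, with right-hand side $F'=\rho_{in}'-e^{at}+\int_0^tH(P)\,d\sigma$. Set
$$Q(x,t)=\inf_{|h|\le r}P(x+h,t).$$
Extend $\bar\rho$ by $1$ on $S$. In this proof the objects \eqref{eq:wQ} are formed with the initial density $\bar\rho$, on the time interval $[0,T+1]$, in a ball $\cB$ which also contains the support of the given solution.

Call a time $t>0$ \emph{good} if for every $\eta>0$ there is $\tau>0$ such that $p_m\le Q+\eta$ in $\R^n\times[\tau/\gamma,t]$ for large $m$. For each $t_0\in[0,T]$ we will find $\eps>0$ such that
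\begin{equation}\label{eq:claim}
\mbox{$t_0+\eps$ is good, provided that $t_0=0$ or that $t_0-\eps$ is good.}
\end{equation}
The supremum of the good times then exceeds $T$, which proves the proposition.

\medskip

\noindent{\bf Step 1: $P$ is a supersolution in its saturated set.} Define
$$\Sigma(t)=\begin{cases}\{W(t)>0\}\cup\Omega'&\mbox{if $t=0$ or $a\le0$,}\\ \{W(t)>0\}&\mbox{otherwise.}\end{cases}$$
The function $v=AW-F'=-F'\chi_{\{W=0\}}$ is nonnegative. It vanishes in $\Sigma(t)$ at time $t$, since in the first case $F'(t)\ge0$ in $\Omega'$. For $t'>t$ we have $\{W(t')=0\}\subset\{W(t)=0\}$, and so $0\le v(t')\le C(t'-t)$ in $\Sigma(t)$. The forward difference quotients of $W$ are therefore bounded in $W^{2,s}_{loc}(\Sigma(t))$ for all $s<\infty$. In the limit,
\begin{equation}\label{eq:super}
P(t)\in C^1(\Sigma(t)),\qquad AP(t)\ge H(P(t))-a\quad\mbox{in }\Sigma(t).
\end{equation}

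\medskip

\noindent{\bf Step 2: The source $H(Q)$ saturates a strictly smaller set.} Let $\Sigma_r$ be the open set of points $x$ with $\overline B_r(x)\subset\Sigma(t_0)$. We claim that there are a compact set $N\subset\Sigma_r$ and $c,\eps,\eta_0>0$ such that
\begin{equation}\label{eq:unsat}
\rho_{Q+\eta_0}(t)\le1-c\quad\mbox{in }\cB\setminus N,\qquad\mbox{for }t\ge0,\ |t-t_0|\le2\eps .
\end{equation}
For $|h|\le r$ we have $F_Q\le F'(\cdot+h)\le AW(\cdot+h)$. By (O2), Lemma \ref{lem:sep} applies to $w_Q(t_0)$ and $W(t_0)$. It gives $\supp w_Q(t_0)\subset\Sigma_r$.

Let $x\in\overline\cB\setminus\Sigma_r$, and pick $y\in\overline B_r(x)\setminus\Sigma(t_0)$, so that $W(y,t_0)=0$. We show that $F_Q(t_0)$ is bounded above by a negative constant near $x$. First,
$$\int_0^{t_0}H(Q)\,d\sigma\le2K\min_{|h|\le r}W(\cdot+h,t_0),$$
and the right-hand side is continuous and vanishes at $x$. It remains to bound $\bar\rho-e^{at_0}$. If $a>0$ and $t_0>0$, it is at most $1-e^{at_0}<0$. Otherwise $y\notin\Omega'$, and so $x\notin S$. Since $AW(t_0)\ge\rho'_{in}-e^{at_0}$ and $W(y,t_0)=0$, the strong maximum principle shows that $\operatorname{ess\,inf}_{B_{r/2}(y)}\rho'_{in}\le e^{at_0}$. Hence $\bar\rho\le e^{-r}e^{at_0}$ near $x$, as required.

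We can thus cover $\overline\cB\setminus\Sigma_r$ by finitely many open balls such that $w_Q(t_0)=0$ and $F_Q(t_0)\le-2c'<0$ in the doubled balls. If $\eps$ and $\eta_0$ are small, (O2) and (O3) give $w_{Q+\eta_0}(t)=0$ and $F_{Q+\eta_0}(t)\le-c'$ in the original balls. There $\rho_{Q+\eta_0}=1+e^{-at}F_{Q+\eta_0}$, and \eqref{eq:unsat} follows.

Choose a smooth open set $D$ with $N\subset D\Subset\Sigma_r$. If $t_0=0$, we also require $S\subset D$. Let $t_1=(t_0-\eps)_+$. If $t_0>0$, we decrease $\eps$ so that $2\eps<t_0$ and, using the continuity of $W$,
\begin{equation}\label{eq:D}
\overline D+\overline B_r\subset\Sigma(t_1).
\end{equation}
This inclusion also holds when $t_0=0$.

\medskip

\noindent{\bf Step 3: A strict barrier in $D$.} By \eqref{eq:super} and \eqref{eq:D}, $Q_1:=Q(t_1)$ is continuous on $\overline D$. We claim that for every small $\eta>0$ there is $G\in C(\overline D)$ with
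\begin{equation}\label{eq:G}
Q_1<G\le Q_1+\eta\quad\mbox{and}\quad Z:=\cO_D(H(G)-a)<G\qquad\mbox{on }\overline D .
\end{equation}
The finitely many components of $D$ can be treated separately, so assume that $D$ is connected. Let $Z_0=\cO_D(H(Q_1)-a)$. By \eqref{eq:super} and (O2), Lemma \ref{lem:sep} applies to $Z_0$ and $P(t_1)$. It gives $Z_0<Q_1$ on $\supp Z_0$, and hence at every point of $\overline D$ where $Q_1>0$.

If $Q_1>0$ on $\overline D$, then $G=Q_1+\eta$ works, because $Z\le Z_0+2\eta$.

If $a>0$, the same choice works. Indeed, near the zeros of $Q_1$ we have $Z_0=0$ and $H(G)-a\le-a/2$. By (O3), $Z=0$ in a fixed neighborhood of these zeros when $\eta$ is small. Outside that neighborhood, $Z\le Z_0+2\eta<Q_1$.

Finally, suppose that $a\le0$ and that $Q_1$ vanishes somewhere on $\overline D$. By \eqref{eq:super} and the strong maximum principle, $P(t_1)\equiv0$ in the component $V$ of $\Sigma(t_1)$ which contains $\overline D+\overline B_r$. This forces $a=0$ and $Q_1\equiv0$ on $\overline D$. The set $V$ does not meet $\{W(t_1)>0\}$, so it is a component of $\Omega'$, and $\lambda_1(V)\ge f'(0)$ by (H3). Take a connected open set $V'$ with $D\Subset V'\Subset V$, and let $G=\eta\psi_{V'}$. As $\lambda_1(V')>f'(0)$, there is $\theta\in(0,1)$ such that $H(G)\le\theta(K+\lambda_1(V'))G=A(\theta G)$ for small $\eta$. Then $Z\le\theta G<G$.

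\medskip

\noindent{\bf Step 4: Proof of \eqref{eq:claim}.} Fix a small $\eta\le\eta_0$, take $G$ and $Z$ from \eqref{eq:G}, and extend $G$ by $Q_1+\eta$ outside $\overline D$. Choose $\delta>0$ such that
$$\max(Q_1,Z)+3\delta\le G\qquad\mbox{in }\R^n .$$
If $t_0>0$, the time $t_1$ is good, and we choose $\tau$ so that $p_m\le Q+\delta$ on $[\tau/\gamma,t_1]$ for large $m$. If $t_0=0$, then $\phi\le Q_1\le G$ and $\phi\in H^1_0(D)$, so $\phi\le Z$ by (O2). In that case we use (H2) to choose $\tau$ with $p_m(\tau/\gamma)\le Z+\delta/2$ for large $m$.

Let $t_m$ be the largest time in $[\tau/\gamma,t_0+\eps]$ such that $p_m\le G$ on $[\tau/\gamma,t_m]$. Then $t_m\ge t_1$, and
\begin{equation}\label{eq:boot}
p_m\le Q+\eta\qquad\mbox{on }[\tau/\gamma,t_m].
\end{equation}
We must show that $t_m=t_0+\eps$ for large $m$. Suppose that this fails along a subsequence. We may assume that $t_m\to\bar t$ and that the solutions converge to a solution of \eqref{eq:L}. By \eqref{eq:boot} and (H1), $g\le H(Q+\eta_0)$ on $(0,\bar t)$ and $\rho_\infty(0)\le\bar\rho$. By Lemma \ref{lem:L}, $\rho_\infty\le\rho_{Q+\eta_0}$ on $[0,\bar t]$.

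Set $s_m=t_0-2\eps$ if $t_0>0$, and $s_m=\tau/\gamma$ if $t_0=0$. Note that $p_{in,m}\to0$ uniformly outside $S$, by (H1). So \eqref{eq:unsat} and Corollary \ref{cor:van} give
\begin{equation}\label{eq:out}
p_m\to0\qquad\mbox{uniformly in }(\R^n\setminus D)\times[s_m,t_m].
\end{equation}
In $\overline D\times[s_m,t_m]$ we compare $u_m$ with $Z+\delta+\ell(t)$, where $\ell=0$ if $t_0=0$ and $\ell(t)=(M+1)(t_m-t)/\eps$ if $t_0>0$. For large $m$, the function $u_m$ is strictly smaller on the parabolic boundary. At a first contact point we would have $u_m\ge\delta$, so $u_m$ is classical near that point. Since $AZ\ge H(G)-a$, also in the viscosity sense, we would have there
$$Au_m\ge H(G)-a+K\delta,\qquad\pa_t\rho_m=\frac{\pa_tu_m}{\gamma p_m}\ge-o(1),\qquad\rho_m=1+o(1).$$
As $H(p_m)\le H(G)$, this contradicts \eqref{eq:u} for large $m$.

Hence $u_m(t_m)\le Z+\delta$ in $\overline D$. With \eqref{eq:out}, this gives $p_m(t_m)\le Z+2\delta\le G-\delta$ in $\R^n$. By uniform continuity, $p_m\le G$ for a short time after $t_m$, which contradicts the definition of $t_m$.
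\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}(ii)}
Choose $d''$ with $d\prec d''\prec d'$, and $\phi''\in\omega(p''_{in})$. Take $r$ so small that both relations hold with the constant $2r$ and, by Lemma \ref{lem:below}, that $\phi''(\cdot+h)\le\phi'$ for $|h|\le r$. We apply Proposition \ref{prop:upper} to $P=P[\rho'_{in},\phi']$, the subsolution $\phi''$, and $S=\overline{\{d''>1\}}$.

In $\Omega'$ we have $p'_{in}\ge e^{2r}-1$. If $x\notin S$ and $|x-y|\le2r$, then
$$\rho_{in,m}(x)\le d(x)\le e^{-2r}d''(x)\le e^{-2r}\min(1,d'(y)).$$
This gives (H1). If $f(0)=0$ and a component $V$ of $\Omega'$ has $\lambda_1(V)<f'(0)$, then \eqref{eq:eig} and Lemma \ref{lem:sub}(i) give $P(0)\ge\phi'\ge\eps\psi_V$. This gives (H3).

The first part of (H2) holds because $P(0)\ge\phi'$. Let $q''_m$ have initial pressure $p''_{in}$. By Lemma \ref{lem:above}, the second part of (H2) follows if we show that for each fixed $\tau$
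\begin{equation}\label{eq:ext}
q_m(\tau)\le q''_m(\tau)+o(1).
\end{equation}
Let $S_0=\overline{\{d\ge e^{-r}\}}$, and let $D$ be smooth and open with $S_0\subset D\Subset S_0+B_{2r}$. In $S_0+B_{2r}$ we have $p''_{in}\ge(d-1)_++r$, so $p_{in,m}\le p''_{in}$ there for large $m$. By \eqref{eq:pos}, $q''_m\ge c>0$ in $\overline D\times[0,\tau]$. Outside $S_0$ we have $\rho_{in,m}\le e^{-r}$, so Corollary \ref{cor:van} shows that $q_m\to0$ uniformly in $(\R^n\setminus D)\times[0,\tau]$. The comparison principle in $D$ now gives \eqref{eq:ext}. \qed

\section{Convergence: Proofs of the main results}

We first observe that it suffices to prove convergence of the pressure in $L^1$.

\begin{lemma}\label{lem:up}
If $\rho_{in,m}\to\rho_{in}$ in $L^1(\R^n)$ and $p_m\to P[\rho_{in},\phi]$ in $L^1(\R^n\times(0,T))$, then \eqref{eq:conv} holds.
\end{lemma}

\begin{proof}
We have $\pa_t\rho_m=\Delta\rho_m^m-a\rho_m+g_m$, where $g_m=\rho_m(f(p_m)+a)$ converges to $f(p_\infty)+a$ in $L^1$ by \eqref{eq:graph}. This identifies the limit of $\rho_m$ in $C([0,T];H^{-1})$. The $L^1$ contraction estimate for the porous media equation gives
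$$\|\rho_m(\cdot+h,t)-\rho_m(\cdot,t)\|_{L^1}\le C\|\rho_{in,m}(\cdot+h)-\rho_{in,m}\|_{L^1}+C\|g_m(\cdot+h,\cdot)-g_m\|_{L^1},$$
so the convergence holds in $C([0,T];L^1)$. Integrating \eqref{eq:p}, we find that
$$(m-2)\iint|\na p_m|^2-(m-1)\iint p_mf(p_m)$$
is bounded. Hence $\iint|\na p_m|^2\to\iint p_\infty f(p_\infty)$. By \eqref{eq:KM} with $\xi=p_\infty(t)$, this limit equals $\iint|\na p_\infty|^2$. So the gradients converge strongly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For each $\lambda$ choose $\phi_\lambda\in\omega(p_{in,\lambda})$, and let $P_\lambda=P[\rho_{in,\lambda},\phi_\lambda]$. By Theorem \ref{thm:comp} and Proposition \ref{prop:min}(ii), the functions $\rho_{in,\lambda}$, $\phi_\lambda$ and $P_\lambda$ are non-decreasing in $\lambda$. Let $E$ consist of the endpoints of the interval and of the discontinuity points of the monotone functions
$$\lambda\mapsto\int\rho_{in,\lambda},\qquad\lambda\mapsto\int\phi_\lambda,\qquad\lambda\mapsto\int_0^j\!\!\int P_\lambda\quad(j=1,2,\dots).$$
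The set $E$ is countable. Fix $\lambda\notin E$, and let $\nu<\lambda<\mu$.

Any $\phi\in\omega(p_{in,\lambda})$ lies between $\phi_\nu$ and $\phi_\mu$. Letting $\nu,\mu\to\lambda$ gives $\phi=\phi_\lambda$, which is (i).

An approximation of $d_\lambda$ eventually lies between $d_{(\nu+\lambda)/2}$ and $d_{(\lambda+\mu)/2}$. By Theorem \ref{thm:comp},
$$\limsup_{m\to\infty}\|p_m-P_\lambda\|_{L^1(\R^n\times(0,T))}\le\|P_\mu-P_\nu\|_{L^1(\R^n\times(0,T))}.$$
Similarly, $\limsup\|\rho_{in,m}-\rho_{in,\lambda}\|_{L^1}\le\|\rho_{in,\mu}-\rho_{in,\nu}\|_{L^1}$ by \eqref{eq:graph}. Letting $\nu,\mu\to\lambda$ and using Lemma \ref{lem:up}, we obtain (ii).

For (iii), take $\mu\notin E$, and let $d_\lambda\prec d_\mu$ hold with the constant $2r$. Set $S_0=\overline{\{d_\lambda\ge e^{-r}\}}$ and $V=S_0+B_{2r}$. In $V$, the initial layer $q$ of $d_\mu$ satisfies $\pa_\tau\log q=\Delta q+f(q)$. Since $\log q$ is bounded above and $q\to\phi_\mu$, averaging in $\tau$ gives $A\phi_\mu\ge H(\phi_\mu)-a$ in $V$. By (O3) there is $\eps>0$ such that $\{w_{P_\lambda}(\eps)>0\}\Subset V$. Let $P^k$ be the iterates which define $P_\lambda$. If $P^k\le\phi_\mu$ for $t<\eps$, then \eqref{eq:zeta} and the maximum principle give $P^{k+1}\le\phi_\mu$ for $t<\eps$. By induction, $\phi_\lambda\le P_\lambda(t)\le\phi_\mu$ for $t<\eps$. We let $t\to0$ and then $\mu\to\lambda$. \qed

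\subsection{Proof of Theorem \ref{thm:all}}
Write $\omega=\omega(p_{in})$. We have $\rho_{in,m}\to\chi_\Omega$ in $L^1$. By Lemma \ref{lem:up}, it suffices to show that $p_m\to P[\chi_\Omega,\phi]$ in $L^1$ for every $\phi\in\omega$. We will use Proposition \ref{prop:upper} with $S=\overline\Omega$. The second parts of (H1) and (H2) then hold, the latter by Lemma \ref{lem:above}.

\medskip

\noindent{\bf The case $0\in\omega$:} If $f(0)>0$, or if $f(0)=0$ and $f'(0)>\lambda_1(\Omega)$, then \eqref{eq:eig} with a suitable $V\Subset\Omega$ provides a nonzero subsolution below $p_{in}$, and $0\notin\omega$. So either $f(0)<0$, or $f(0)=0$ and $f'(0)<\lambda_1(\Omega)$. In the second case $f'(0)<\lambda_1(\Omega+B_{2r})$ for small $r$, since $\Omega$ is $C^2$. Proposition \ref{prop:upper} thus applies to $\phi=0$ and the solution $(e^{-at}\chi_{\Omega'},0)$. It gives $p_m\le\eta$ on $[\tau/\gamma,T]$. Hence $\omega=\{0\}$ and $p_m\to0=P[\chi_\Omega,0]$.

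From now on $0\notin\omega$. We fix $\phi\in\omega$ and write $P=P[\chi_\Omega,\phi]$ and $W=w_P$.

\medskip

\noindent{\bf Upper bound:} Let $\delta>0$. Then $W(\delta)\ge\sigma(\delta)\phi$. We claim that $W(\delta)\ge c\,\mathrm{dist}(\cdot,\Omega^c)$ for some $c>0$. In case (c) this is immediate. In cases (a) and (b) we have $AW\ge0$ in $\Omega$, and it follows from Hopf's lemma. As $W(\delta)$ is nonnegative and $C^1$ in $\R^n$, it is positive on $\overline\Omega$.

By Remark \ref{rem:mono}, near $\overline\Omega$ the density at time $\delta$ equals $1$ and $P(\delta)\ge\phi$ is a positive classical solution. By Lemma \ref{lem:sub}(iii), the solution with pressure $P(\cdot+\delta)$ satisfies (H1)--(H3) for small $r$. So $(p_m-P(\cdot+\delta))_+\to0$ in $L^1$. Letting $\delta\to0$ gives $(p_m-P)_+\to0$ in $L^1$.

\medskip

\noindent{\bf Lower bound:} By \eqref{eq:lower}, it remains to prove that
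\begin{equation}\label{eq:goal}
(\phi-p_m)_+\to0\qquad\mbox{in }L^1(\R^n\times(0,T)).
\end{equation}
We know that $p_m(t)\ge q(\gamma t)$, which settles case (c). In cases (a) and (b) we do not know that $q$ converges, and we use the following sweeping property.
\begin{equation}\label{eq:sweep}
\begin{gathered}
\mbox{If a positive solution $\pi$ of $\Delta\pi+f(\pi)=0$ in a neighborhood of $\overline\Omega$}\\
\mbox{lies above one element of $\omega$, then it lies above all of them.}
\end{gathered}
\end{equation}
Indeed, the set of elements of $\omega$ below $\pi$ is closed. Let $\phi_1$ belong to it. Any $\phi_2\in\omega$ satisfies $\Delta\phi_2\ge-C$. So by Lemma \ref{lem:sub}(iii), for small $s$ and a.e. $x\in\Omega$,
$$\phi_2(x)\le\frac1{|B_s|}\int_{B_s(x)}\phi_2+Cs^2\le\pi(x)-c+Cs^2+Cs^{-n/2}\|\phi_2-\phi_1\|_{L^2}.$$
The set is therefore also open, and \eqref{eq:sweep} follows because $\omega$ is connected.

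It suffices to prove \eqref{eq:goal} along a subsequence of any given sequence, so we may assume that the solutions converge to a solution $(\rho_\infty,p_\infty)$ of \eqref{eq:L}. By Lemma \ref{lem:energy} and Fubini's theorem, we may also assume that $\int_{\gamma t}^{\gamma t+1}\|\pa_\tau U_m\|_{L^2}^2d\tau\to0$ for a.e. $t\in(0,T)$. For such $t$, the sequence $u_m(t)$ is precompact in $L^2$. Each of its accumulation points $\pi$ is a subsolution, by Lemma \ref{lem:sub}(ii). It lies above some element of $\omega$, and $\pi(1-\rho_\infty(t))=0$. Since $f(0)\ge0$,
$$\mu_\pi:=\Delta\pi+\rho_\infty(t)f(\pi)\ge0 .$$
For $0\le\xi\in C_c^\infty(\R^n)$, consider the bounded functions
$$h_m(t)=\frac d{dt}\int\rho_m\xi=\int u_m\Delta\xi+\rho_mf(p_m)\xi .$$
For a.e. $t$, the accumulation points of $h_m(t)$ are the numbers $\langle\mu_\pi,\xi\rangle\ge0$. So the negative part of $h_m$ tends to zero in $L^1(0,T)$. In particular $\rho_\infty$ is non-decreasing in time.

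Fix $t_1\in(0,T)$ and let $W_1=\int_0^{t_1}p_\infty\,d\sigma$. Then
$$AW_1=\chi_\Omega-e^{at_1}\rho_\infty(t_1)+\int_0^{t_1}g\,d\sigma$$
is bounded in $\R^n$ and nonnegative in $\Omega$. Moreover $W_1\not\equiv0$ in $\Omega$, because $p_m(t)\ge q(\gamma t)$ and $0\notin\omega$. As before, Hopf's lemma gives $W_1>0$ on $\overline\Omega$. Since $\rho_\infty$ is non-decreasing, it equals $1$ in $\{W_1>0\}$ for all $t\ge t_1$.

Choose $\xi$ supported in $\{W_1>0\}$ and positive in a connected neighborhood $V$ of $\overline\Omega$. Then $\int_{t_1}^Th_m\to0$. Hence $h_m\to0$ in $L^1(t_1,T)$, and a.e. along a subsequence. For a.e. $t>t_1$, every accumulation point $\pi$ of $u_m(t)$ thus has $\mu_\pi=0$ in $V$, that is, $\Delta\pi+f(\pi)=0$ in $V$. It lies above a nonzero element of $\omega$, so it is positive in $V$ by the strong maximum principle. By \eqref{eq:sweep}, $\pi\ge\phi$. Therefore $(\phi-p_m(t))_+\to0$ in $L^1(\R^n)$ for a.e. $t>t_1$. Since $t_1$ is arbitrary, \eqref{eq:goal} follows. \qed

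\end{document}
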